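\documentclass[prb,twocolumn,amsmath,amssymb,aps]{revtex4}
\usepackage{hyperref}

\newcommand{\DR}{{\rm DR}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hconv}{\mathbin{\hat *}}

\begin{document}

\title{On the disappearance of the supersymmetric fixed point in an exactly solvable random-field model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider how the Parisi-Sourlas supersymmetry (SUSY) and dimensional reduction (DR) are lost in random-field models. Tarjus, Tissier, and Balog have argued that the SUSY/DR fixed point annihilates with a second one when Feldman's operator $\mathcal F_4$ becomes marginal. Except close to four dimensions, their evidence comes from truncations of the functional renormalization group. We establish the annihilation without truncation, and without expanding in the dimension $d$, in a solvable relative of the random-field Ising model (RFIM). It has $N$ fields whose quartic potential is a sum of $M$ squares of random quadratic forms, with $N,M\to\infty$ at fixed ratio. The functional fixed-point equation for the $\mathcal F_4$ vertex implies a single quadratic equation, whose discriminant we obtain in closed form. When it is positive, we construct a stable and an unstable SUSY/DR fixed point, with exactly opposite eigenvalues. When it is negative there is none, and no tuning of the short-range disorder restores SUSY. Long-range versions of the model display the phenomenon in $d=4$ and $d=3$. For the RFIM itself the same equations are only an approximation, which gives $d_\DR\simeq5.18$.
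\end{abstract}

\maketitle

\section{Introduction}

The random-field Ising model (RFIM) and its $N$-component generalization, the RFO($N$)M, are the simplest systems in which quenched disorder couples to the order parameter.\cite{imry-ma} To all orders of perturbation theory, their critical exponents in $d$ dimensions equal those of the pure model in $d-2$.\cite{pertDR} This dimensional reduction (DR) follows from a supersymmetry (SUSY) of the zero-temperature theory,\cite{parisi79} yet it is known to fail for the RFIM in $d=3$.\cite{rigorous} How SUSY is lost below the upper critical dimension $d=6$ has been debated ever since.

Two answers are currently on offer. Both single out the operator $\mathcal F_4$ of Feldman's family\cite{feldman02} $\mathcal F_{2p}=\sum_{\alpha,\beta}[(\phi_\alpha-\phi_\beta)^2]^p$, where $\alpha,\beta$ label replicas. Kaviraj, Rychkov, and Trevisani (KRT) extrapolate its 2-loop dimension and find that it becomes relevant near $d=4.6$.\cite{KRT} In their picture the SUSY/DR fixed point survives in lower dimension, and it might be reached by tuning the disorder. This approach has recently been extended to long-range models.\cite{dey} Tarjus, Tissier, and Balog (TTB), building on earlier functional renormalization group (FRG) work,\cite{review,baczyk14} find instead that the fixed point {\it ceases to exist} as soon as $\mathcal F_4$ is marginal.\cite{TTB} The calculations supporting the second answer are either expansions about $d=4$ or truncations with no small parameter.

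In this paper we decide the question in a random-field model that can be solved at fixed dimension and has a nonzero anomalous dimension. We add a random field to the disordered vector model of Chang, Colin-Ellerin, Peng, and Rangamani.\cite{chang} The resulting family is labeled by two integers, $N$ and $M$, and its member $N=M=1$ is the RFIM. We solve the limit $N,M\to\infty$ with $\lambda=M/N$ fixed, and find that the scenario of TTB holds exactly there.

Several ingredients come from earlier work. The large-$N$ equations have the form of Bray's self-consistent screening approximation (SCSA).\cite{bray} M\'ezard and Young applied the SCSA to random fields, found its DR solution, and concluded that it is unstable to replica symmetry breaking.\cite{mezard} Ladders in the two-replica channel were studied further in Refs.~[\onlinecite{dedominicis,parisi02}]. The link between merging fixed points and complex roots of a ladder kernel is familiar from large-$N$ theories without random fields.\cite{conformality,giombi} What we add is the exact solution of the $\mathcal F_4$ sector, its two fixed points, and the line on which they annihilate.

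In Sec.~\ref{sec_summary} we recall the results of TTB and state ours. We introduce the model in Sec.~\ref{sec_model} and derive the disappearance of its SUSY/DR fixed point in Sec.~\ref{sec_fold}. Section~\ref{sec_LR} treats long-range interactions. We return to the RFO($N$)M and the RFIM in Sec.~\ref{sec_back} and conclude in Sec.~\ref{sec_conclusion}. Three appendices contain the more technical steps.

\section{The scenario of TTB and its exact counterpart}
\label{sec_summary}

\subsection{Summary of the work in [\onlinecite{TTB}]}

In the FRG, the coupling of $\mathcal F_4$ is the coefficient $\delta_2$ of $(\phi_1-\phi_2)^2$ in the second cumulant of the renormalized random field. It does not feed back on the sector that obeys DR, and its own flow is nonlinear. TTB find two fixed points for $\delta_2$, which merge when the associated eigenvalue $\Lambda_2$ vanishes. For the RFO($N$)M in $d=4+\epsilon$ this occurs in $N=18$ at one loop. For the RFIM, four truncations of the FRG give $d_\DR=5.11\pm0.09$. Beyond these calculations, TTB argue that merging is generic unless a cancellation takes place, and they point out that this argument is not a proof.

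They also distinguish two patterns. Let $\Lambda_{3/2}$ be the eigenvalue of a cusp in the second cumulant. In the first pattern, found for the RFO($N$)M near $d=4$, the cusp becomes relevant before the fixed point disappears. In the second, found for the RFIM and obtained there only by truncation, $\Lambda_{3/2}$ is still positive when $\Lambda_2=0$.

\subsection{Key results}

We take for granted the replica method and the large-$N$ saddle point, and make no further approximation. Everything is then controlled by one number, $\kappa_0$, given in Eq.~(\ref{eq_kappa0}).
\begin{itemize}
\item For $\kappa_0<1$ there is a stable and an unstable SUSY/DR fixed point, with eigenvalues $\Lambda_2$ and $-\Lambda_2$. They merge for $\kappa_0=1$.
\item For $\kappa_0>1$ there is no SUSY/DR fixed point. This conclusion depends neither on the RG scheme nor on the short-range part of the disorder.
\item With short-range interactions and $4<d\le11/2$, $\kappa_0$ crosses $1$ at a unique value $\lambda_\DR(d)$, with nonzero slope. The cancellation that would save the fixed point is thus excluded. For $d\le 9/2$ we also show that no instability of the DR sector preempts this crossing.
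\item With long-range interactions the annihilation takes place in $d=4$ and $d=3$. In $d=3$ it follows the second pattern of TTB.
\end{itemize}

\section{A detour via a solvable model}
\label{sec_model}

\subsection{Model and large-$N$ equations}

We consider an $N$-component field with Hamiltonian
\begin{equation}
\label{eq_H}
\begin{aligned}
H=\int_x\Big\{&\frac12\phi\cdot[\omega(-\partial^2)+r]\phi+\frac{v}{4N}(\phi^2)^2\\
&+\frac u8\sum_{\mu=1}^M(\phi\cdot J^\mu\phi)^2-h\cdot\phi\Big\},
\end{aligned}
\end{equation}
where $u,v>0$. The $J^\mu$ are independent, symmetric Gaussian matrices that do not depend on position, with $\overline{J_{ij}J_{kl}}=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/N^2$. The random field is Gaussian, and each component has covariance $\Delta\,\dot\omega(q^2)$, where a dot denotes $\partial/\partial q^2$. The short-range model has $\omega=q^2$. The choice $\omega=q^\sigma$ gives the SUSY long-range model of the type introduced in Ref.~[\onlinecite{baczyk13}].

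Let $G(q)$ and $C(q)$ be the connected and disconnected propagators, and let $U(q)$ and $K(q)$ be their analogs for the screened quartic interaction. At zero temperature and for $N\to\infty$ they obey (see Appendix~\ref{app_largeN})
\begin{subequations}
\label{eq_SD}
\begin{align}
G^{-1}&=\omega+\tilde r+\lambda\,(U*C-K*G),\\
U^{-1}&=u^{-1}+G*C,\\
C&=G^2\,(\Delta\dot\omega+\lambda\,K*C),\label{eq_SDc}\\
K&=\tfrac12U^2\,(C*C).
\end{align}
\end{subequations}
Here $*$ is the convolution with measure $\int_q=\int d^dq/(2\pi)^d$, and $\tilde r=r+v\int_qC$.

We also need two copies of the system with the same $J^\mu$, whose random fields have a correlation coefficient $c\le1$. The correlation $C_{12}$ of their ground states satisfies
\begin{equation}
\label{eq_two}
\begin{aligned}
C_{12}&=G^2\,(c\Delta\dot\omega+\lambda\,K_{12}*C_{12}),\\
K_{12}&=\tfrac12U^2\,(C_{12}*C_{12}).
\end{aligned}
\end{equation}

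\subsection{The SUSY/DR solution}

Denote by $\hconv$ the convolution in $\hat d=d-2$ dimensions. For functions of $q^2$ one has the Parisi-Sourlas identities
\begin{equation}
\begin{aligned}
f_1\hconv f_2&=-4\pi(\dot f_1*f_2+f_1*\dot f_2),\\
\partial_{q^2}(f_1\hconv f_2)&=-4\pi\,\dot f_1*\dot f_2,
\end{aligned}
\end{equation}
which are checked on Gaussians and extended by linearity. We now impose the SUSY Ward identities
\begin{equation}
\label{eq_ward}
C=-\Delta\dot G,\qquad K=\Delta\dot U .
\end{equation}
With $\hat T=\Delta/4\pi$, the first two of Eqs.~(\ref{eq_SD}) become
\begin{equation}
\label{eq_pure}
\begin{aligned}
G^{-1}&=\omega+\tilde r+\lambda\hat T\,U\hconv G,\\
U^{-1}&=u^{-1}+\tfrac12\hat T\,G\hconv G ,
\end{aligned}
\end{equation}
and the last two are their derivatives with respect to $q^2$. Equations~(\ref{eq_pure}) describe the model without random field in dimension $\hat d$. This is DR.

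At criticality $G\simeq G_0q^{\eta-2}$, and Eq.~(\ref{eq_ward}) gives $\bar\eta=\eta$. We define
\begin{equation}
\ve=d-4,\quad D_\phi=\frac{\ve+\eta}2,\quad b=1-\frac\ve2-\eta ,
\end{equation}
where $\ve$ is {\it not} assumed to be small. We work in the domain where $\eta$, $D_\phi$, and $b$ are positive. The only integral that we need is
\begin{equation}
\label{eq_conv}
q^{-2e_1}*q^{-2e_2}=\frac{\mathcal A(e_1)\mathcal A(e_2)\mathcal A(e_3)}{(4\pi)^{d/2}}\,q^{2e_3-d},
\end{equation}
with $\mathcal A(e)=\Gamma(d/2-e)/\Gamma(e)$ and $e_1+e_2+e_3=d$. It converges when all $e_i<d/2$.

Since $b>0$, the term $u^{-1}$ is negligible at small $q$, so that $U=U_0q^{2b}$ and $K=\Delta bU_0q^{2b-2}$. The fraction of the renormalized random-field variance that is generated by the interaction is then independent of $q$:
\begin{equation}
\begin{aligned}
w&\equiv\frac{\lambda G^2(K*C)}{C}\\
&=\frac{2b\lambda}{2-\eta}\,\frac{\mathcal A(1-b)\,\mathcal A(\frac{d-\eta}2)}{\mathcal A(1-\frac\eta2)\,\mathcal A(1+2D_\phi)} .
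\end{aligned}
\end{equation}
The reflection formula turns this into $w=\lambda/\lambda_*$, with
\begin{equation}
\label{eq_lambdastar}
\lambda_*(d,\eta)=\frac{(2-\eta)\sin\frac{\pi\eta}2\;\Gamma(1+D_\phi)\,\Gamma(\frac{d-\eta}2)}{2b\,\sin(\pi b)\;\Gamma(1+2D_\phi)\,\Gamma(2-\eta)} .
\end{equation}

In the short-range model the bare term of Eq.~(\ref{eq_SDc}) is negligible because $\eta>0$. Hence $w=1$, and $\eta$ is determined by $\lambda_*(d,\eta)=\lambda$. For $4<d<6$, $\lambda_*$ increases strictly from $0$ to $\infty$ as $\eta$ goes from $0$ to $(6-d)/2$ (see Appendix~\ref{app_mono}). The solution is therefore unique. For $d=5$ it agrees with that of the three-dimensional model of Ref.~[\onlinecite{chang}].

\subsection{The $\mathcal F_4$ vertex and its kernel}

Linearizing Eqs.~(\ref{eq_two}) around $C_{12}=C$ produces the operator $G^2W$, with
\begin{equation}
\label{eq_W}
\begin{aligned}
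W(q,q')={}&\lambda K(q-q')\\
&+\lambda\int_{q''}C(q-q'')\,U(q'')^2\,C(q''-q').
\end{aligned}
\end{equation}
This kernel is {\it symmetric and pointwise positive}. These two properties drive the whole analysis.

To make contact with the FRG, give the two copies uniform backgrounds $\Phi_1$ and $\Phi_2$ of equal length. Their correlation acquires a zero-momentum piece $\Phi_1\cdot\Phi_2/N$. By Eqs.~(\ref{eq_two}), the derivative of the renormalized random-field covariance with respect to this piece is the ladder
\begin{equation}
V=W+WG^2V,
\end{equation}
with one momentum set to zero. Now $\Phi_1\cdot\Phi_2={\rm const}-(\Phi_1-\Phi_2)^2/2$. Up to a constant factor, $V$ is thus the momentum-dependent version of $\delta_2$. It does not appear in Eqs.~(\ref{eq_SD}), as befits an operator that does not affect the DR sector.

At the scaling solution, $G^2W$ is diagonal on powers of $q$. We set
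\begin{equation}
\label{eq_ai}
\begin{aligned}
a_1&=\ve/4+\eta/2, & a_2&=d/2-a_1,\\
a_4&=a_1+D_\phi, & a_3&=d/2-a_4,
\end{aligned}
\end{equation}
and act on $q^{-2a_2-z}$. The first term of Eq.~(\ref{eq_W}) requires Eq.~(\ref{eq_conv}) with exponents $(2a_1,a_2+\frac z2,a_2-\frac z2)$. The second requires it twice, with $(2-\frac\eta2,a_2+\frac z2,a_4-\frac z2)$ and then $(2-\frac\eta2,a_4+\frac z2,a_2-\frac z2)$. All integrals converge for $|{\rm Re}\,z|<2a_1$.

The normalization needs no calculation. For $z=-\ve/2$ the function is proportional to $C$, and by Eqs.~(\ref{eq_SD}) the two terms return $wC$ and $2wC$. The eigenvalue is therefore
\begin{equation}
\label{eq_kappa}
\kappa(z)=w\,\frac{F(z)}{F(\ve/2)}\left[1+2\,\frac{E(z)}{E(\ve/2)}\right],
\end{equation}
where $F=P_1/P_2$, $E=P_3/P_4$, and $P_i(z)=\Gamma(a_i+\frac z2)\Gamma(a_i-\frac z2)$. Its value at $z=0$ is
\begin{equation}
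\label{eq_kappa0}
\kappa_0=wQ,\qquad Q=\frac{R(a_1)}{R(a_2)}\left[1+2\,\frac{R(a_3)}{R(a_4)}\right],
\end{equation}
with
\begin{equation}
\label{eq_R}
\begin{aligned}
R(a)&=\frac{\Gamma(a)^2}{\Gamma(a+\frac\ve4)\Gamma(a-\frac\ve4)}\\
&=\prod_{n\ge0}\Big[1-\frac{\ve^2}{16(a+n)^2}\Big].
\end{aligned}
\end{equation}

Write isotropic functions as $q^{-d/2}$ times a function of $s=\ln q$. By scale invariance, the symmetric operator $GWG$ acts on the latter as a convolution with a function $B(s)$. This function is even and positive, and
\begin{equation}
\kappa(z)=\int_{-\infty}^{\infty} ds\,B(s)\,e^{zs}.
\end{equation}
It follows that $\kappa$ is even and strictly convex on the real axis. It diverges at $z=\pm2a_1$. For $\kappa_0<1$, the equation $\kappa(z)=1$ thus has exactly two real roots $\pm z_1$ in this interval.

\section{Disappearance of the SUSY/DR fixed point}
\label{sec_fold}

\subsection{An exact nonlinear flow equation}

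We hold $G$, $C$, $U$, and $K$ at their scaling form and put the IR cutoff in the ladder only. (TTB likewise hold the DR sector at its fixed point.) The momentum of each pair of propagators is restricted to $k<q<k_{\rm UV}$, and we set $s=\ln(q/k_{\rm UV})$ and $\ell=\ln(k_{\rm UV}/k)$.

The isotropic dimensionless vertex $V_\ell(s,s')$ is the sum of all chains $B(s-s_1)B(s_1-s_2)\cdots B(s_n-s')$, integrated over $-\ell<s_i<0$. Splitting each chain at its smallest $s_i$ gives
\begin{equation}
\label{eq_flowV}
\partial_\ell V_\ell(s,s')=V_\ell(s,-\ell)\,V_\ell(-\ell,s'),
\end{equation}
with $V_0(s,s')=B(s-s')$. The flow is {\it exactly} quadratic. Integrating it, we obtain a closed equation for $f_\ell(\tau)=V_\ell(-\ell-\tau,-\ell)$ on $\tau>0$:
\begin{equation}
\label{eq_flowf}
f_\ell(\tau)=B(\tau)+\int_0^\ell d\tau' f_{\ell-\tau'}(\tau+\tau')\,f_{\ell-\tau'}(\tau').
\end{equation}
The fixed points are the solutions of
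\begin{equation}
\label{eq_FP}
f(\tau)=B(\tau)+\int_0^\infty d\tau' f(\tau+\tau')\,f(\tau').
\end{equation}
A vertex that is finite when one momentum vanishes corresponds to $f\sim e^{-2a_1\tau}$ at large $\tau$. We therefore look for real, integrable solutions.

Equation~(\ref{eq_FP}) is known in the theory of random walks, where it expresses the Wiener-Hopf factorization.\cite{feller} Multiply it by $2\cosh z\tau$ and integrate over $\tau$. With $\tilde f(z)=\int_0^\infty d\tau\,e^{z\tau}f(\tau)$, one finds
\begin{equation}
\label{eq_WH}
[1-\tilde f(z)]\,[1-\tilde f(-z)]=1-\kappa(z).
\end{equation}
Conversely, Eq.~(\ref{eq_WH}) on the imaginary axis implies Eq.~(\ref{eq_FP}) by Fourier inversion. At $z=0$, the integrated vertex $g=\int_0^\infty f$ must satisfy
\begin{equation}
\label{eq_quadratic}
(1-g)^2=1-\kappa_0 .
\end{equation}
{\it For $\kappa_0>1$ there is consequently no SUSY/DR fixed point, whether stable or unstable.} For $\kappa_0\le1$ the only possible values are $g_\pm=1\pm\sqrt{1-\kappa_0}$. We now show that both are realized.

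\subsection{The two fixed points and their stability}
\label{sub_two}

Let $\kappa_0\le1$, and iterate Eq.~(\ref{eq_FP}) starting from $f^{(0)}=0$. The iterates increase. Their integrals obey $g_{n+1}=(\kappa_0+g_n^2)/2$ and hence tend to $g_-$. By monotone convergence, the limit is a positive solution $f_-$ with integral $g_-$. It is the sum of all chains with no UV restriction, so it is also the limit of the flow $f_\ell$ when $\ell\to\infty$.

Suppose now that $\kappa_0<1$. For $0\le z<2a_1$ the iteration gives
\begin{equation}
\tilde f^{(n+1)}(z)\le\kappa(z)+g_-\,\tilde f^{(n)}(z).
\end{equation}
Since $g_-<1$, $\tilde f_-(z)$ is finite, and Eq.~(\ref{eq_WH}) holds in the whole strip. At $z=z_1$ its right-hand side vanishes, while $\tilde f_-(-z_1)<g_-<1$. Therefore
\begin{equation}
\label{eq_root}
\tilde f_-(z_1)=1 .
\end{equation}

The second fixed point is then explicit:
\begin{equation}
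\label{eq_fplus}
f_+(\tau)=f_-(\tau)+2z_1\int_\tau^\infty d\tau' e^{z_1(\tau'-\tau)}f_-(\tau').
\end{equation}
Indeed, Eq.~(\ref{eq_root}) gives
\begin{equation}
1-\tilde f_+(z)=[1-\tilde f_-(z)]\,\frac{z+z_1}{z-z_1},
\end{equation}
and the last factor drops out of Eq.~(\ref{eq_WH}). The function $f_+$ is positive, has integral $g_+$, and satisfies $\tilde f_+(-z_1)=1$. Moreover, $\int|f_+-f_-|=2\sqrt{1-\kappa_0}$, so that the two fixed points merge when $\kappa_0\to1$.

To find their stability, we insert $f_\ell=f+e^{-\Lambda\ell}\xi$ in Eq.~(\ref{eq_flowf}), let $\ell\to\infty$, and linearize. A positive $\Lambda$ is irrelevant. In terms of $f_\Lambda=e^{\Lambda\tau/2}f$ and $\xi_\Lambda=e^{\Lambda\tau/2}\xi$, the equation reads
\begin{equation}
\label{eq_lin}
\begin{aligned}
\xi_\Lambda(\tau)=\int_0^\infty d\tau'\big[&\xi_\Lambda(\tau+\tau')f_\Lambda(\tau')\\
&+f_\Lambda(\tau+\tau')\xi_\Lambda(\tau')\big].
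\end{aligned}
\end{equation}
For perturbations with the tail $e^{-2a_1\tau}$, $\xi_\Lambda$ is integrable when ${\rm Re}\,\Lambda<4a_1$. Taking absolute values and integrating over $\tau$ then shows that any eigenvalue satisfies $\tilde f({\rm Re}\,\Lambda/2)\ge1$.

This bound is attained. If $\tilde f(\Lambda/2)=1$, take $\xi_\Lambda(\tau)=\int_\tau^\infty f_\Lambda$. The integrand in Eq.~(\ref{eq_lin}) is then $-\partial_{\tau'}[\xi_\Lambda(\tau+\tau')\xi_\Lambda(\tau')]$ and $\xi_\Lambda(0)=1$, so the equation holds. Since $\tilde f$ is increasing, the lowest eigenvalues at $f_-$ and at $f_+$ are respectively
\begin{equation}
\label{eq_Lambda}
\Lambda_2=2z_1,\qquad\Lambda_2'=-2z_1 .
\end{equation}
{\it The operator $\mathcal F_4$ becomes marginal exactly when the two fixed points merge.} In the short-range model, $\Lambda_2$ tends to the canonical value $d-4$ when $\lambda\to0$, as it should.

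\subsection{Fine-tuning cannot restore SUSY}
\label{sub_tuning}

So far we have used a particular cutoff and an exactly scale-invariant kernel. The obstruction for $\kappa_0>1$ depends on neither.

Consider any solution of Eqs.~(\ref{eq_SD}), for any UV regularization and any bare couplings, that has the SUSY/DR scaling form at small $q$. The functions $C$ and $K$ are nonnegative, because $C$ is a variance. Let us also add to $W$ an arbitrary bounded symmetric kernel $W_0$ of either sign. This is how a bare $\mathcal F_4$ coupling, or any short-range version of it, enters at large $N$.

Take a trial function equal to $q^{-d/2}$ for $k<q<ke^{\ell}$ and zero elsewhere, and let $k\to0$ at fixed $\ell$. The contribution of $GW_0G$ to the Rayleigh quotient is O($k^{4a_1}$) and vanishes. That of $GWG$ is an integral of nonnegative functions. By Fatou's lemma, its lower limit is at least
\begin{equation}
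\label{eq_rayleigh}
\int_{-\ell}^{\ell}ds\,B(s)\Big(1-\frac{|s|}\ell\Big),
\end{equation}
which tends to $\kappa_0$ at large $\ell$. The spectrum of $G(W+W_0)G$ therefore reaches at least $\kappa_0$.

On the other hand, $G^{-2}-W-W_0$ is the replicon block of the Hessian\cite{AT} (see Appendix~\ref{app_largeN}). {\it For $\kappa_0>1$, every solution with SUSY/DR scaling has a negative replicon mode, however the short-range disorder is tuned.} Since Eq.~(\ref{eq_rayleigh}) exceeds $1$ for a finite $\ell$, the ladder also diverges at a finite RG time. This is the Larkin scale discussed by TTB.

For $W_0=0$, the consequence for the ground states can be seen directly. By Mehler's formula, $C_{12}(q)$ is a power series in $c$ with nonnegative coefficients. The limit
\begin{equation}
X=\lim_{c\to1}\frac{C-C_{12}}{1-c}
\end{equation}
thus exists, although it may be infinite. If it is finite, monotone convergence in Eqs.~(\ref{eq_two}) gives $X=G^2(\Delta\dot\omega+WX)$. The positive function $\Psi=X/G$ then satisfies $GWG\,\Psi\le\Psi$. By Schur's test, the norm of $GWG$ is at most $1$. Hence $X$ cannot be finite for $\kappa_0>1$. The mean square distance between the two ground states is then not O($1-c$), which is the singular behavior expected from a cusp.

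\subsection{The critical line of the short-range model}
\label{sub_line}

For short-range interactions $\kappa_0=Q$. We show in Appendix~\ref{app_mono} that $\partial_\eta Q>0$ and $\partial_\eta\lambda_*>0$ throughout $4<d<6$. At fixed $d$, $\kappa_0$ is thus a strictly increasing function of $\lambda$. It vanishes for $\lambda\to0$, because $R(\ve/4)=0$. For $\lambda\to\infty$ one has $b\to0$, $a_1\to1/2$, and $a_3-a_4\to0$, so that
\begin{equation}
\label{eq_Qmax}
\kappa_0\to\frac{3\cos(\pi\ve/4)}{R(\frac32+\frac\ve2)} .
\end{equation}
As $R<1$, this limit exceeds $1$ for $d\le11/2$. {\it For every $4<d\le11/2$ there is then a unique $\lambda_\DR(d)$ such that the SUSY/DR fixed point exists for $\lambda\le\lambda_\DR$ and not beyond.} Close to this value,
\begin{equation}
\Lambda_2\simeq\Big[\frac{8(1-\kappa_0)}{\kappa''(0)}\Big]^{1/2}\propto\sqrt{\lambda_\DR-\lambda}\,,
\end{equation}
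with a nonzero amplitude. The line is obtained by inserting the root of $Q(d,\eta)=1$ in Eq.~(\ref{eq_lambdastar}). Some values are given in Table~\ref{table}.

\begin{table}
\caption{The line on which the SUSY/DR fixed point of the short-range model disappears, from the closed forms in Eqs.~(\ref{eq_lambdastar}) and (\ref{eq_kappa0}).}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$d$ & $4^+$ & $4.5$ & $4.75$ & $5$ & $5.2$\\
$\eta$ & $0.104\,\ve$ & $0.052$ & $0.080$ & $0.11$ & $0.135$\\
$1/\lambda_\DR$ & $6+4\sqrt2$ & $6.1$ & $3.9$ & $2.0$ & $0.92$
\end{tabular}
\end{ruledtabular}
\end{table}

The formulas become elementary for $d\to4$. With $\eta=y\ve$, only the poles of the Gamma functions matter. One finds $\lambda=y/(1+2y)$ and
\begin{equation}
1-\kappa_0=\frac{(1+y)(1-8y-16y^2)}{(1+2y)^3}.
\end{equation}
Solving $\kappa(z)=1$ in the same limit gives
\begin{equation}
\label{eq_near4}
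\Lambda_2=\ve\,\frac{\sqrt{1-12\lambda+4\lambda^2}}{1-2\lambda},
\end{equation}
so that $1/\lambda_\DR(4^+)=6+4\sqrt2$.

Three comments are in order.
\begin{itemize}
\item The upper bound in Eq.~(\ref{eq_Qmax}) vanishes for $d\to6$. At any fixed $\lambda>\lambda_\DR(4^+)$, the fixed point thus exists near $d=6$ and is absent near $d=4$. We call $d_\DR(\lambda)$ the largest dimension in which $\kappa_0=1$.
\item TTB could follow the unstable fixed point of the RFIM only near $d_\DR$. Here it exists all the way to $d=6$, where $g_-\to0$ but $g_+\to2$. This explains why it is invisible in a weak-coupling expansion.
\item Since $\kappa$ is analytic in $z^2$ with $\kappa''(0)>0$, the square $\Lambda_2^2$ is analytic across the line. It is therefore $\Lambda_2^2$, and not $\Lambda_2$, that one should extrapolate from perturbation theory. This supports the fits with a postulated square root mentioned by TTB.
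\end{itemize}

\subsection{Other Feldman operators and the cusp}
\label{sub_cusp}

The eigenvalues $\Lambda_p$ at the stable fixed point follow from a matching of power laws. Adding $\mathcal F_{2p}$ with $p>1$ to the bare disorder leaves Eqs.~(\ref{eq_SD}) unchanged. In Eqs.~(\ref{eq_two}), it adds to $c\Delta\dot\omega$ a constant source proportional to $Y^{p-1}$, where $Y=\int_q(C-C_{12})$.

For $k\ll q\ll k_{\rm UV}$, an infinitesimal relative mismatch $(C-C_{12})/C$ solves the homogeneous linearized equation. Its two leading solutions are $q^{-\ve/2\mp z_1}$. A mismatch imposed at the scale $k$ excites $(k/q)^{\ve/2+z_1}$. The integral defining $Y$ is then dominated by the UV, because $z_1<2a_1$, and $Y\propto k^{\ve/2+z_1}$. The source acts at the UV scale and excites the other solution, whose weight at the scale $k$ is $k^{z_1-\ve/2}$. Multiplying the factors gives $k^{\Lambda_p}$ with
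\begin{equation}
\label{eq_Lambdap}
\Lambda_p=\frac p2\,\Lambda_2+(p-2)\,\frac{d-4}2 .
\end{equation}
This reproduces Eq.~(\ref{eq_Lambda}) for $p=2$ and, when $\lambda\to0$, the canonical value $(p-1)(d-4)$ used by TTB.

For the cusp, $p=3/2$, one obtains on the line where the fixed point disappears
\begin{equation}
\label{eq_cusp}
\Lambda_{3/2}=\frac{4-d}4 .
\end{equation}
The short-range model, for which $d>4$, thus follows the first pattern of TTB.

\subsection{Range of validity}

All of the above concerns the SUSY/DR solution of Eqs.~(\ref{eq_SD}). For this solution to describe a continuous transition, the DR sector must itself be stable. In particular, it must have no complex scaling dimension with real part $\hat d/2$.\cite{giombi} This is a real restriction: in $\hat d=3$, such a dimension appears for $\lambda\gtrsim0.222$,\cite{chang} which is below $\lambda_\DR(5)$.

We prove in Appendix~\ref{app_DRsector} that this instability is absent, in every singlet bilinear channel, for $4<d\le9/2$ and $\lambda$ up to and slightly beyond $\lambda_\DR(d)$. In this range, it is the annihilation of Sec.~\ref{sub_two} that removes the SUSY/DR critical fixed point. Evaluating the kernel of Appendix~\ref{app_DRsector} at $z=0$ suggests that the range extends to $d\simeq4.8$. In higher dimension, the line $\lambda_\DR(d)$ remains an exact property of the large-$N$ equations, but the other instability comes first.

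\section{Long-range models in $d=4$ and $d=3$}
\label{sec_LR}

With $\omega=q^\sigma$, the bare terms of Eqs.~(\ref{eq_SD}) are no longer negligible and $\eta=2-\sigma$. Equation~(\ref{eq_SDc}) reduces to $1=G_0+w$, where $w=\lambda/\lambda_*(d,2-\sigma)$. The long-range solution exists for $w<1$, which is Sak's criterion.\cite{sak} Sections~\ref{sec_model} and \ref{sec_fold} apply unchanged, except for Sec.~\ref{sub_line}. Provided that $Q>1$, the fixed point disappears in
\begin{equation}
\lambda_\DR=\lambda_*/Q ,
\end{equation}
and the crossing is transverse because $\kappa_0$ is linear in $\lambda$.

In $d=4$, with $1<\sigma<2$, one has $R=1$ and $Q=3$. {\it The SUSY/DR fixed point exists if and only if the interaction generates at most one third of the renormalized random-field variance.} Equation~(\ref{eq_lambdastar}) simplifies to $\lambda_*=\sigma^2/[8(\sigma-1)^2]$. For $\lambda>1/6$, the fixed point therefore disappears when $\sigma$ exceeds
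\begin{equation}
\sigma_\DR=\frac{\sqrt{24\lambda}}{\sqrt{24\lambda}-1}.
\end{equation}
The DR sector is stable there at least when $\sigma_\DR\ge1.7$ (see Appendix~\ref{app_DRsector}).

In $d=3$ the range is $1/2<\sigma<1$, and we consider $D_\phi=(1-\sigma)/2$ small. The four arguments are $a_1=\frac14+D_\phi$, $a_2=\frac54-D_\phi$, $a_3=\frac54-2D_\phi$, and $a_4=\frac14+2D_\phi$. We use $R(a)=(1-1/16a^2)R(a+1)$ and $(\ln R)'(\frac54)=6-\pi-4\ln2$. To first order, the two terms of $Q$ are $8D_\phi$ and $1+(2\pi+8\ln2-6)D_\phi$, while $\lambda_*=1+2D_\phi$. Hence $Q>1$ and
\begin{equation}
\lambda_\DR=1-(\pi+4\ln2)(1-\sigma)+{\rm O}\big((1-\sigma)^2\big).
\end{equation}
The DR sector is again stable on this line for $\sigma$ close enough to $1$.

According to Eq.~(\ref{eq_cusp}), $\Lambda_{3/2}=1/4$ on the line. {\it In $d=3$ the SUSY/DR fixed point disappears while the cusp is still irrelevant.} Equation~(\ref{eq_Lambdap}) also shows that $\Lambda_3$ changes sign before $\Lambda_2$. Both features are those that TTB obtain for the RFIM within their truncations. The case $d=4$ is the borderline between the two patterns.

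\section{Back to the RFO($N$)M and the RFIM}
\label{sec_back}

Replacing $\lambda$ by $1/N$ in Eqs.~(\ref{eq_SD}) gives the SCSA for the RFO($N$)M.\cite{mezard} Our results therefore also solve the stability problem for the DR scaling solution of that approximation.

The replicon operator of this solution has norm $\kappa_0$, and it is stable for $N>1/\lambda_\DR(d)$. It is true that $C$ is an eigenfunction of $G^2W$ with eigenvalue $3$. For $d>4$, however, it corresponds to $z=-\ve/2$, away from the imaginary axis that carries the spectrum, and it signals no instability. This differs from the conclusions of Refs.~[\onlinecite{mezard,dedominicis}] and agrees with the $1/N$ analysis of Ref.~[\onlinecite{sakamoto}].

For the RFO($N$)M the SCSA is of course not exact. Near $d=4$, Eq.~(\ref{eq_near4}) gives $N_\DR\simeq11.7$ instead of $18$. For $N=1$, Eqs.~(\ref{eq_lambdastar}) and (\ref{eq_kappa0}) give
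\begin{equation}
d_\DR\simeq5.18 ,
\end{equation}
inside the interval $5.11\pm0.09$ of TTB. The agreement is probably in part accidental, since the SCSA overestimates the Ising value of $\eta$ in $\hat d=3$ by a factor of about five. We do not claim to reduce their error bar.

\section{Conclusion}
\label{sec_conclusion}

We have solved the $\mathcal F_4$ sector of a random-field model with non-Gaussian exponents, at fixed dimension and with no truncation. Its SUSY/DR fixed point has an unstable partner and annihilates with it exactly when $\mathcal F_4$ becomes marginal. Beyond that point, no tuning of the short-range disorder brings it back. In this model the scenario of TTB is thus realized, in both of its patterns, and that of KRT is excluded. The assumption of genericity is replaced by the positivity of the kernel and by Eq.~(\ref{eq_quadratic}).

These results concern the limit $N,M\to\infty$, and they do not prove the same statement for $N=M=1$. We have also studied the two-copy function only near coinciding copies, and have not constructed the fixed point that takes over for $\kappa_0>1$. Since the action of Appendix~\ref{app_largeN} remains exact there, its solutions with broken replica symmetry would give access to exponents that violate DR, again with no truncation.

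\appendix

\section{The large-$N$ equations}
\label{app_largeN}

We replicate Eq.~(\ref{eq_H}) at temperature $T$. Each square is decoupled by a field $\zeta^\mu_\alpha$ with action $T\zeta^2/2u+(i/2)\zeta\,\phi\cdot J\phi$. After averaging over $J^\mu$ and $h$, the action depends only on $\mathcal G_{\alpha\beta}=\phi_\alpha(x)\cdot\phi_\beta(x')/N$ and $\mathcal U_{\alpha\beta}=\zeta_\alpha(x)\cdot\zeta_\beta(x')/M$. Including the Jacobians of these variables, it reads at large $N$
\begin{equation}
\label{eq_action}
\begin{aligned}
\frac SN={}&\frac12{\rm Tr}\,[\mathcal G_B^{-1}\mathcal G-\ln\mathcal G]+\frac\lambda2{\rm Tr}\Big[\frac Tu\,\mathcal U-\ln\mathcal U\Big]\\
&+\frac\lambda4\sum_{\alpha\beta}\int_{xx'}\mathcal U_{\alpha\beta}\mathcal G_{\alpha\beta}^2+\frac v{4T}\sum_\alpha\int_x\mathcal G_{\alpha\alpha}(x,x)^2,
\end{aligned}
\end{equation}
where $(\mathcal G_B^{-1})_{\alpha\beta}=(\omega+r)\delta_{\alpha\beta}/T-\Delta\dot\omega/T^2$. The term in $v$ only shifts $r$ to $\tilde r$. The saddle-point equations are
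\begin{equation}
\begin{aligned}
(\mathcal G^{-1})_{\alpha\beta}&=(\mathcal G_B^{-1})_{\alpha\beta}+\lambda\,\mathcal U_{\alpha\beta}*\mathcal G_{\alpha\beta},\\
(\mathcal U^{-1})_{\alpha\beta}&=(T/u)\,\delta_{\alpha\beta}+\tfrac12\,\mathcal G_{\alpha\beta}*\mathcal G_{\alpha\beta}.
\end{aligned}
\end{equation}

We insert $\mathcal G_{\alpha\beta}=TG\delta_{\alpha\beta}+C$ and $\mathcal U_{\alpha\beta}=U\delta_{\alpha\beta}/T-K/T^2$. For zero replicas, the inverse of $x\delta_{\alpha\beta}+x'$ is $\delta_{\alpha\beta}/x-x'/x^2$. The leading order in $T$ then gives Eqs.~(\ref{eq_SD}). With two groups of replicas, one for each copy, the elements that connect the groups obey Eqs.~(\ref{eq_two}).

Consider finally variations that are off-diagonal in the replicas and have zero row sums. For each pair $(\alpha,\beta)$, the second variation of $S/N$ is
\begin{equation}
\begin{aligned}
&\frac1{4T^2}\int_q\delta\mathcal G\,\big[G^{-2}\delta\mathcal G-\lambda K*\delta\mathcal G\big]\\
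&\quad+\frac\lambda4\int_q\Big[\frac{T^2}{U^2}\,\delta\mathcal U^2+2\,\delta\mathcal U\,(C*\delta\mathcal G)\Big].
\end{aligned}
\end{equation}
Eliminating $\delta\mathcal U$ leaves the quadratic form $(G^{-2}-W)/4T^2$.

\section{Monotonicity of $\lambda_*$ and $Q$}
\label{app_mono}

We take $0<\ve<2$ and denote by $\psi$ the digamma function. From Eq.~(\ref{eq_lambdastar}),
\begin{equation}
\begin{aligned}
\partial_\eta\ln\lambda_*={}&\frac1b-\frac1{2-\eta}+\Big[\frac\pi2\cot\frac{\pi\eta}2-\pi\cot\pi(1-b)\Big]\\
&-\tfrac12\big[\psi(\tfrac{d-\eta}2)-\psi(1+D_\phi)\big]\\
&-\big[\psi(1+2D_\phi)-\psi(2-\eta)\big].
\end{aligned}
\end{equation}
Since $1-b>\eta$, the first bracket exceeds $(\pi/2)\tan(\pi\eta/2)>0$. In the second bracket the arguments differ by $1-\eta$, so it is smaller than $1/(1+D_\phi)<1$. In the third they differ by $1-2b$. That bracket is therefore nonpositive for $b\ge1/2$, and smaller than $1/(2-\eta)$ otherwise. Using $2-\eta>1+b$, we obtain
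\begin{equation}
\partial_\eta\ln\lambda_*>
\begin{cases}
\frac1{b(1+b)}-\frac12 & \text{for } b\ge\frac12,\\[2pt]
\frac{1-b}{b(1+b)}-\frac12 & \text{for } b<\frac12.
\end{cases}
\end{equation}
Both bounds are positive. The limits $\lambda_*\to0$ for $\eta\to0$ and $\lambda_*\to\infty$ for $b\to0$ are read off Eq.~(\ref{eq_lambdastar}).

For $Q$, Eq.~(\ref{eq_R}) gives $\rho(a)\equiv(\ln R)'(a)=\sum_{n\ge0}\rho_0(a+n)$, where
\begin{equation}
\rho_0(a)=\frac{\ve^2/8}{a\,(a^2-\ve^2/16)} .
\end{equation}
This function is positive and decreasing, and $\rho_0(2a)\le\rho_0(a)/8$. Grouping the terms in pairs yields
\begin{equation}
\rho(2a)\le2\sum_{n\ge0}\rho_0(2a+2n)\le\tfrac14\rho(a).
\end{equation}
Now $2a_1=1-b$, $a_3=1+b+\ve/4$, and $a_4=2a_1+\ve/4$. Both $a_3$ and $a_4$ thus exceed $2a_1$, and
\begin{equation}
\begin{aligned}
\partial_\eta\ln\frac{R(a_1)}{R(a_2)}&=\tfrac12[\rho(a_1)+\rho(a_2)],\\
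\partial_\eta\ln\frac{R(a_3)}{R(a_4)}&=-\rho(a_3)-\rho(a_4)>-\tfrac12\rho(a_1).
\end{aligned}
\end{equation}
Each of the two terms of $Q$ is therefore strictly increasing in $\eta$.

\section{Stability of the DR sector}
\label{app_DRsector}

Linearizing Eqs.~(\ref{eq_pure}) gives the singlet kernel of the pure model,
\begin{equation}
\delta G\mapsto-\lambda\hat TG^2\big\{U\hconv\delta G-\hat T\,G\hconv[U^2(G\hconv\delta G)]\big\}.
\end{equation}
We act on $q^{\eta-2-\hat d/2-z}$ times a spherical harmonic of even degree $j$. The values of $z$ for which the eigenvalue is $1$ give the scaling dimensions $\hat d/2+z$. We use Eq.~(\ref{eq_conv}) in dimension $\hat d$, continued analytically as usual. For the two exponents that carry the harmonic, $\mathcal A(e)$ becomes $\Gamma(\frac{\hat d+j}2-e)/\Gamma(e+\frac j2)$. The eigenvalue is
\begin{equation}
\hat\kappa_j(z)=w\,\frac{\hat F(z)}{F(\ve/2)}\left[1+2\,\frac{\hat E(z)}{E(\ve/2)}\right],
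\end{equation}
where the hats mean that every $a_i$ is replaced by $a_i+(j-1)/2$.

The normalization is fixed by $\delta G=G$, that is, by $j=0$ and $z=-\hat d/2$. The two terms then return $-wG$ and $2wG$, while $\hat F=-F(\ve/2)$ and $\hat E=-E(\ve/2)$. As a check, for $w=1$ one finds $\hat\kappa_2(\hat d/2)=1$, which corresponds to the stress tensor.

We show that $\hat\kappa_j(2it)<\kappa_0$ for all real $t$, uniformly. This excludes complex dimensions with real part $\hat d/2$ for $\kappa_0\le1$ and, by continuity, slightly beyond. We use one fact, which follows from the product formula for $\Gamma$: if $a<a'$ and $a+a'\ge0$, then $|\Gamma(a+it)/\Gamma(a'+it)|$ is largest at $t=0$. We apply it to the pair $(a_1,a_2)$ in $\hat F$, and to the pairs $(a_1,a_4)$ and $(a_3,a_2)$ in $\hat F\hat E$.

For $j\ge2$ the shift is positive. It lowers each ratio $\Gamma(a)/\Gamma(a')$, and the claim follows.

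For $j=0$ we assume $a_1+a_4\le1$, so that $|a_4-\frac12|\le|a_1-\frac12|$. One step of the recursion for $\Gamma$ then bounds the ratio for the pair $(a_1,a_4)$ by $\Gamma(a_1+\frac12)/\Gamma(a_4+\frac12)$. Let $\kappa_0^{\rm I}$ and $\kappa_0^{\rm II}$ be the two terms of Eq.~(\ref{eq_kappa0}), and let $\gamma(a)=\Gamma(a+\frac12)/\Gamma(a)$. We obtain
\begin{equation}
\label{eq_bound}
\hat\kappa_{j=0}(2it)\le m_1^2\,\kappa_0^{\rm I}+m_2^2\,\kappa_0^{\rm II},
\end{equation}
with
\begin{equation}
m_1=\frac{\gamma(a_1)\gamma(a_2-\frac12)}{\frac12-a_1},\quad
m_2=\frac{\gamma(a_1)\gamma(a_2-\frac12)}{\gamma(a_4)\gamma(a_3-\frac12)} .
\end{equation}

Suppose that $0\le\ve\le1/2$ and $a_1\le0.154$, which implies $a_1+a_4\le1$. The function $\ln\gamma$ is strictly concave, $a_4-a_1=a_2-a_3$, and $a_1<a_3-\frac12$. Hence $m_2<1$. The inequalities $\gamma(a)\le\sqrt\pi\,a$ and $\gamma(a)\le\sqrt a$ give
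\begin{equation}
m_1\le\frac{a_1\sqrt{\pi(\frac74-a_1)}}{\frac12-a_1}<1 .
\end{equation}
This proves the claim for the long-range model in $d=4$ with $\sigma\ge1.7$, for which $a_1\le0.15$.

It also covers the short-range model with $d\le9/2$ and $\kappa_0\le1$. Indeed, $a_3>a_4$ and $a_2<a_1+2$, so that
\begin{equation}
\kappa_0\ge\frac{3R(a_1)}{R(a_1+2)}\ge\frac{80}{27}\Big(1-\frac{\ve^2}{16a_1^2}\Big).
\end{equation}
The condition $\kappa_0\le1$ then implies $a_1\le(\ve/4)\sqrt{80/53}<0.154$.

In $d=3$ with $D_\phi$ small, $\kappa_0^{\rm I}={\rm O}(D_\phi)$ and $m_1=1+{\rm O}(D_\phi)$. From $(\ln\gamma)'(\frac14)=\pi$ and $(\ln\gamma)'(\frac34)=4-\pi$, one finds $m_2^2=1-(4\pi-8)D_\phi$ to first order. The right-hand side of Eq.~(\ref{eq_bound}) is thus $\kappa_0[1-(4\pi-8)D_\phi+{\rm O}(D_\phi^2)]$, which is smaller than $\kappa_0$.

\end{document}
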